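\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chif}{\chi'_f}
\newcommand{\pos}[1]{[#1]^+}

\title{Fractional chromatic index and treewidth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Gellert and Lang showed that the fractional chromatic index of a graph
of treewidth~$k$ equals its maximum degree~$\Delta$ as soon as
$\Delta\geq k+\sqrt k$. We give a short inductive proof of this theorem and of
the tight edge bound behind it. We also observe that the exact threshold is
$k+\sqrt{k-1}$.
\end{abstract}

\section{Introduction}

A proper edge-colouring of a graph of maximum degree~$\Delta$ needs at
least~$\Delta$ colours. When is that enough? By a result of
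Vizing~\cite{Viz65}, it is enough if the graph has treewidth~$k$ and
$\Delta\geq 2k$. Bruhn, Gellert and Lang~\cite{BGL18} lowered this to
$\Delta\geq 2k-1$ for $k\geq 4$, and conjectured that $\Delta\geq k+\sqrt k$
will do. Their main theorem confirms the conjecture for fractional colourings:

\begin{theorem}[Bruhn, Gellert and Lang~\cite{BGL18}]\label{thm:main}
If $G$ is a simple graph of treewidth~$k$ and maximum degree
$\Delta\geq k+\sqrt k$, then $\chif(G)=\Delta$.
\end{theorem}

The substance of the theorem lies in an edge bound, valid whenever
$\Delta\geq k$:
\begin{equation}\label{eq:edges}
\Delta|V(G)|-2|E(G)|\geq(\Delta-k)(\Delta-k+1).
\end{equation}
The proof in~\cite{BGL18}, the only one we know of, takes a smooth
tree-decomposition, puts weights on the oriented edges of its tree and charges
these weights to the vertices of~$G$. It then needs two inequalities about the
sizes of subtrees, each with an induction of its own.

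We replace all of this by one induction on $r=\Delta-k$. There is always a
vertex~$v$ of degree at most~$k$ that has $r$ non-neighbours of degree less
than~$\Delta$. Delete~$v$ and, at the same time, lower~$\Delta$ by one. The
total amount by which the degrees fall short of~$\Delta$ then drops by at
least~$2r$: by at least~$r$ at~$v$, and by one at each of the $r$
non-neighbours. So it was at least $2r+2(r-1)+\dots+2=r(r+1)$ to begin with.
The details are in Section~\ref{sec:bound}. In Section~\ref{sec:discussion},
which the proof does not depend on, we find the best bound on~$\Delta$ for
every~$k$.

\medskip
We briefly record what is borrowed. The plan of bounding
$\sum_v(\Delta-\deg(v))$ and then applying Edmonds' theorem is that
of~\cite{BGL18}. We find~$v$ and its non-neighbours with the usual elimination
order of a tree-decomposition. That such an order may end in any prescribed bag
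is classical; in the language of chordal graphs it goes back to
Dirac's theorem on simplicial vertices~\cite{Dir61}. Deleting a simplicial
vertex is also a familiar way to study degrees in $k$-trees; see, for instance,
Bose, Dujmovi\'c and Wood~\cite{BDW}. What we add is the induction that lowers
the degree threshold together with the number of vertices.

\section{Definitions}

Graphs are finite and simple, and we write $\pos{a}=\max(a,0)$.

A \emph{tree-decomposition} of a graph~$G$ is a tree~$T$ with a \emph{bag}
$B_t\subseteq V(G)$ for each node~$t$, such that
\begin{itemize}
\item[(i)] for every vertex~$v$, the nodes~$t$ with $v\in B_t$ form a non-empty
subtree~$T(v)$;
\item[(ii)] for every edge~$vw$, the subtrees $T(v)$ and $T(w)$ share a node.
\end{itemize}
The \emph{treewidth} of~$G$ is the least~$k$ such that all bags of some
tree-decomposition have at most $k+1$ vertices. It does not increase when we
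pass to a subgraph.

The \emph{fractional chromatic index} $\chif(G)$ is the least total weight of a
non-negative weighting of the matchings of~$G$ in which, for every edge, the
matchings containing it have total weight~$1$. The only result we use without
proof is the following standard form of the matching polytope theorem;
see~\cite[Ch.~28.5]{Sch03}.

\begin{theorem}[Edmonds~\cite{Edm65}]\label{thm:edmonds}
A graph~$G$ of maximum degree~$\Delta$ satisfies $\chif(G)=\Delta$ if and only
if $2|E(H)|\leq\Delta(|V(H)|-1)$ for every subgraph~$H$ of odd order.
\end{theorem}

\section{A bound on the deficiency}\label{sec:bound}

Deleting a vertex need not lower the maximum degree. For the induction we
therefore allow degrees above the threshold, and let such vertices contribute
nothing:

\begin{proposition}\label{prop:def}
Let $k,r\geq 0$ be integers, and let $G$ be a graph of treewidth at most~$k$
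on more than $k+r$ vertices. Then
\[
\sum_{w\in V(G)}\pos{k+r-\deg_G(w)}\geq r(r+1).
\]
\end{proposition}

A graph of maximum degree~$\Delta$ has more than~$\Delta$ vertices, so the
choice $r=\Delta-k$ gives~\eqref{eq:edges}. Let us first see how the theorem
follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $r=\Delta-k\geq\sqrt k$, and let $H$ be a subgraph of~$G$ of odd order~$n$.
If $n\leq\Delta$ then $2|E(H)|\leq n(n-1)\leq\Delta(n-1)$. If $n>\Delta$ then
Proposition~\ref{prop:def} applies to~$H$ and yields
\begin{equation}\label{eq:H}
\Delta n-2|E(H)|=\sum_{w\in V(H)}\pos{\Delta-\deg_H(w)}\geq r^2+r.
\end{equation}
As $r^2+r\geq k+r=\Delta$, we again have $2|E(H)|\leq\Delta(n-1)$. Now apply
Theorem~\ref{thm:edmonds}.
\end{proof}

For the proposition we need one lemma, whose proof closes the section.

\begin{lemma}\label{lem:small}
Let $r\geq 1$, and let $G$ be a graph of treewidth at most~$k$ on more than
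$k+r$ vertices. Then $G$ has a vertex~$v$ of degree at most~$k$, and $r$ further
vertices that are not adjacent to~$v$ and have degree less than $k+r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
We use induction on~$r$, the case $r=0$ being trivial. For $r\geq 1$, take~$v$
as in Lemma~\ref{lem:small}. Deleting~$v$ lowers each degree by at most one, so
every vertex $w\neq v$ satisfies
\[
\pos{k+r-\deg_G(w)}\geq\pos{k+r-1-\deg_{G-v}(w)}.
\]
For each of the $r$ further vertices of the lemma, the left-hand side exceeds
the right-hand side by one. Moreover, $\pos{k+r-\deg_G(v)}\geq r$. Since $G-v$
has more than $k+r-1$ vertices, induction gives
\begin{align*}
\sum_{w\in V(G)}\pos{k+r-\deg_G(w)}
&\geq 2r+\sum_{w\in V(G-v)}\pos{k+r-1-\deg_{G-v}(w)}\\
&\geq 2r+(r-1)r=r(r+1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix a tree-decomposition with bags of size at most $k+1$. Given a root of its
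tree~$T$, list the vertices of~$G$ as $x_1,x_2,\ldots$ by non-increasing
distance of $T(x_i)$ from the root. Then
\begin{equation}\label{eq:bag}
\text{\em some bag contains $x_i$ and all its neighbours $x_j$ with $j>i$.}
\end{equation}
Indeed, let $s$ be the node of $T(x_i)$ closest to the root, and let $x_j$ be
such a neighbour. As $T(x_j)$ meets $T(x_i)$, it contains $s$ or a descendant
of~$s$. As $j>i$, it does not consist of proper descendants of~$s$ alone. Being
connected, it contains~$s$, and thus $x_j\in B_s$.

By~\eqref{eq:bag}, the vertex $x_i$ has at most $k$ later neighbours. It has at
most $i-1$ earlier ones, and hence $\deg(x_i)<k+i$.

Pick any root and let $v$ be the first vertex of the list. Then
$\deg(v)\leq k$, and by~\eqref{eq:bag} some bag~$B_t$ contains $v$ and all its
neighbours. Now make a second list, with $t$ as the root. In it the vertices
of~$B_t$ come last, and they are preceded by at least $|V(G)|-(k+1)\geq r$
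others. So its first $r$ vertices lie outside~$B_t$ and have degree less than
$k+r$, as required.
\end{proof}

\section{Discussion}\label{sec:discussion}

Examples in~\cite{BGL18} show that the bound $k+\sqrt k$ is best possible for
infinitely many~$k$, and nearly so for the others. A parity argument closes the
remaining gap.

\begin{proposition}
Let $\Delta\geq k\geq 1$ be integers. All graphs of treewidth~$k$ and maximum
degree~$\Delta$ have fractional chromatic index~$\Delta$ if and only if
$\Delta\geq k+\sqrt{k-1}$.
\end{proposition}

\begin{proof}
Set $r=\Delta-k$. If $r^2\geq k-1$, we repeat the proof of
Theorem~\ref{thm:main}. This time~\eqref{eq:H} gives
$2|E(H)|\leq\Delta(n-1)+1$, and the last term can be dropped because $n-1$ is
even.

Now let $r^2\leq k-2$, and let $n$ be the odd number among $\Delta+1$ and
$\Delta+2$. Let $P$ be the graph on $v_1,\ldots,v_n$ in which $v_iv_j$ is an
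edge if $0<|i-j|\leq k$. It has treewidth at most~$k$ and exactly
$\binom{n-k}{2}$ non-adjacent pairs.

If $n=\Delta+1$, take $H=P$. Then $\Delta n-2|E(H)|=r^2+r$.

If $n=\Delta+2$, the vertices of degree $\Delta+1$ in~$P$ are
$v_{r+2},\ldots,v_{k+1}$. They form a clique whose size $k-r$ is odd and at
least $r^2-r+2\geq 2$. Obtain $H$ from~$P$ by deleting $(k-r+1)/2$ edges of this
clique that cover all its vertices. Then
\[
\Delta n-2|E(H)|=(r+2)(r+1)+(k-r+1)-n=r^2+r+1.
\]

In both cases no degree in~$H$ exceeds~$\Delta$, and $r^2+r+1<\Delta$ implies
\[
2|E(H)|>\Delta(n-1)>(\Delta-1)n.
\]
So $H$ has maximum degree exactly~$\Delta$. The disjoint union of $H$ and
$K_{k+1}$ has treewidth~$k$, maximum degree~$\Delta$ and, by
Theorem~\ref{thm:edmonds}, fractional chromatic index different from~$\Delta$.
\end{proof}

\end{document}
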